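\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\cut}[1]{\lVert #1\rVert_{\square}}
\newcommand{\grid}[2]{\lVert #1\rVert_{[#2]}}

\title{A relative Szemer\'edi theorem from crude upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative Szemer\'edi theorem of Conlon, Fox and Zhao finds $k$-term progressions in every relatively dense subset of a set which has the random count, asymptotically, for a system of $k2^{k-1}$ linear forms and all its subsystems. We show that, for a set of small discrepancy, an accurate count is needed only for the $k$ forms of the progression itself. For larger systems it suffices to have upper bounds which lose a factor $\exp(o(m^{k/(k-1)}))$ on $m$ forms. We determine exactly which losses can be tolerated on the blow-ups of a progression, and the resulting theorem contains that of Conlon, Fox and Zhao. We also treat majorants with the wrong number of progressions, for which we obtain a best possible lower bound.

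The main tool is a one-sided counting lemma: under crude upper bounds, a sparse hypergraph cannot have more copies of a fixed hypergraph than its dense model.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's theorem \cite{Sze} says that dense subsets of $\ZZ_N$ contain long arithmetic progressions. To find progressions in the primes, Green and Tao \cite{GT} showed that this remains true when $\ZZ_N$ is replaced by a sparse pseudorandom subset $S$. Conlon, Fox and Zhao \cite{CFZ} reduced the hypotheses on $S$ to the \emph{$k$-linear forms condition}. This concerns the $2$-blow-up of a $k$-term progression, a system of $k2^{k-1}$ linear forms, and asks that every subsystem have $1+o(1)$ times its random count in $S$. Zhao \cite{Zhao} then obtained the same constant as in the dense theorem, and quantitative forms of transference were developed in \cite{RW,TW}. See \cite{Con} for a recent survey.

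Gowers and Green asked whether uniformity in a Gowers norm could replace this condition (see \cite[\S7]{CFZ}). Shao \cite{Shao} has recently answered the counting form of the question in the negative, by constructing Gowers-uniform sets with few progressions. Earlier, Sah, Sawhney, Tidor and Zhao \cite{SSTZ} had refuted conjectures of Bollob\'as and Riordan \cite{BR} with sparse graphs that have the right number of $4$-cycles and too few triangles. One must therefore expect to assume that $S$ itself has enough progressions.

We show that, apart from equidistribution, nothing else has to be known accurately. The terms in the following statement are defined in Section~\ref{sec:results}.

\begin{theorem}[Relative Szemer\'edi theorem]\label{thm:intro}
Let $k\ge3$ and $\delta>0$. Suppose that $S\subseteq\ZZ_N$ has small discrepancy, satisfies the $k$-upper bound condition, and has asymptotically at least the random count of $k$-term progressions and of their subpatterns. If $N$ is large, then every subset of $S$ with at least $\delta|S|$ elements contains a nontrivial $k$-term progression.
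\end{theorem}

The $s$-blow-up of a progression has $m=ks^{k-1}$ forms. If the counts of its subsystems exceed the random counts by a factor of at most $C_s$, the upper bound condition reads
\begin{equation}\label{eq:intro}
\inf_{s\ge2}\ s^{-k}\log C_s=0.
\end{equation}
The $k$-linear forms condition gives $C_2=1$, so Theorem~\ref{thm:intro} contains the theorem of \cite{CFZ}. But \eqref{eq:intro} also permits $C_s=\exp(o(m^{k/(k-1)}))$. For comparison, Selberg's upper bound sieve for prime $m$-tuples loses a factor $2^mm!$ \cite{HR}. In this second regime the subpatterns may be omitted, and a single lower bound on the number of $k$-term progressions replaces all the asymptotics in the linear forms condition. The price is that upper bounds are needed for blow-ups whose order grows as $\delta$ decreases. This cannot be avoided: the counting form of the theorem fails for every sequence $(C_s)$ which violates \eqref{eq:intro}.

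The method also applies when $S$ has the wrong number of progressions, so that the linear forms condition is false. In the second regime, for instance, the loss against the dense Szemer\'edi bound is at most the proportion of progressions missing from $S$. We show that this loss can occur.

The proof rests on a comparison of two exponents. The $s$-blow-up has only $O(s^{k-1})$ forms, but it contains $s^k$ progressions. If some subsets of $S$ spanned more progressions than their dense models predict, H\"older's inequality would amplify the excess to a factor $\exp(\Omega(s^k))$, which even a crude upper bound detects. So there is no excess anywhere, and if the total is correct then there is no deficit either. To run this argument we need accurate counts of certain grids. We derive these from small discrepancy by a large deviation argument.

Section~\ref{sec:results} contains the precise statements, including counting lemmas for arbitrary hypergraphs. In Section~\ref{sec:sz} we deduce the arithmetic results from these lemmas. Grids are treated in Section~\ref{sec:grid}, the counting lemmas are proved in Section~\ref{sec:count}, and the examples are constructed in Section~\ref{sec:examples}. Section~\ref{sec:remarks} collects some remarks.

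\section{Definitions and results}\label{sec:results}

\subsection*{Notation}
Functions and their domains depend on a parameter $N$, and $o(1)$ tends to zero as $N\to\infty$ with all other parameters fixed. Expectations are over independent uniform choices of all free variables. A \emph{measure} is a nonnegative function. A set $S\subseteq\ZZ_N$ of density $p$ is identified with the measure $p^{-1}1_S$.

The \emph{cut norm} of $G\colon\prod_{i\in I}V_i\to\RR$ is
\[
\cut G=\sup\Bigl|\EE\Bigl[G\prod_{i\in I}u_i\Bigr]\Bigr|,
\]
where each $u_i$ takes values in $[0,1]$ and does not depend on the $i$th coordinate. The supremum is attained by indicator functions. For $h\colon\ZZ_N\to\RR$, we write $\cut h$ for the cut norm of $h(y_1+\dots+y_{k-1})$. A measure $\nu$ has \emph{small discrepancy} if $\cut{\nu-1}=o(1)$.

\subsection{A relative Szemer\'edi theorem}
Fix $k\ge3$. The \emph{$s$-blow-up} $\cL_s$ consists of the forms
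\[
L_{j,\omega}=\sum_{i\ne j}(i-j)x_i^{(\omega_i)},\qquad j\in[k],\quad\omega\in[s]^{[k]\setminus\{j\}},
\]
in variables $x_i^{(1)},\dots,x_i^{(s)}\in\ZZ_N$, $i\in[k]$. For $A\subseteq\cL_s$, put $t_A(\nu)=\EE[\prod_{L\in A}\nu(L)]$. The forms of $\cL_1$ make up a uniformly random progression, so
\[
t_{\cL_1}(f)=\Lambda_k(f):=\EE[f(x)f(x+d)\cdots f(x+(k-1)d)].
\]
The $k$-linear forms condition says that $t_A(\nu)=1+o(1)$ for all $A\subseteq\cL_2$.

\begin{definition}[Upper bound condition]\label{def:ub}
Let
\[
C_s(\nu)=\limsup_{N\to\infty}\ \max_{A\subseteq\cL_s}t_A(\nu)\in[1,\infty].
\]
The measure $\nu$ satisfies the \emph{$k$-upper bound condition} if $\inf_{s\ge2}s^{-k}\log C_s(\nu)=0$.
\end{definition}

For $0<\delta\le1$, let $c_N(k,\delta)$ be the minimum of $\Lambda_k(g)$ over all $g\colon\ZZ_N\to[0,1]$ with $\EE[g]\ge\delta$. By the weighted form of Szemer\'edi's theorem \cite[Thm.~2.1]{CFZ}, we have $\liminf_Nc_N(k,\delta)>0$.

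\begin{theorem}[Relative Szemer\'edi theorem, weighted version]\label{thm:main}
Suppose that $\nu$ has small discrepancy, satisfies the $k$-upper bound condition, and has $t_A(\nu)\ge1-o(1)$ for all $A\subseteq\cL_1$. If $0\le f\le\nu$ and $\EE[f]\ge\delta-o(1)$, then
\[
\Lambda_k(f)\ge c_N(k,\delta)-o(1).
\]
\end{theorem}

To allow an arbitrary number of progressions, we compare $\Lambda_k(\nu)$ with the rate at which the counts of the blow-ups grow.

\begin{definition}[Tameness and growth rate]\label{def:tame}
Define $C'_s(\nu)$ as $C_s(\nu)$, but using only those $A$ whose forms all have the same index $j$. The measure $\nu$ is \emph{tame} if every $C_s(\nu)$ is finite and $\liminf_{s\to\infty}s^{-k}\log C'_s(\nu)=0$. Its \emph{growth rate} is
\[
\rho(\nu)=\liminf_{s\to\infty}\ \limsup_{N\to\infty}\ t_{\cL_s}(\nu)^{1/s^k}.
\]
\end{definition}

\begin{theorem}\label{thm:deficit}
Suppose that $\nu$ is tame, has small discrepancy, and satisfies $\rho(\nu)\le\rho<\infty$. If $0\le f\le\nu$ and $\EE[f]\ge\delta-o(1)$, then
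\begin{equation}\label{eq:deficit}
\Lambda_k(f)\ge\rho\,c_N(k,\delta)-\bigl(\rho-\Lambda_k(\nu)\bigr)-o(1).
\end{equation}
\end{theorem}

If $\log C_s(\nu)=o(s^k)$ as $s\to\infty$, then $\nu$ is tame and we may take $\rho=1$. Both theorems are best possible.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $k\ge3$ and let $N$ run through the primes.
\begin{enumerate}
\item[(a)] Let $K_s\in[1,\infty]$ satisfy $\inf_{s\ge2}s^{-k}\log K_s>0$. There are $\delta>0$ and $0\le f\le\nu$ such that $\nu$ has small discrepancy, $C_s(\nu)\le K_s$ for all $s\ge2$, and $t_A(\nu)=1+o(1)$ for all $A\subseteq\cL_1$, while $\EE[f]=\delta+o(1)$ and $\Lambda_k(f)=o(1)$.
\item[(b)] Let $\rho>0$, $0<\delta\le1$ and $0\le w\le1$. There are $\nu$ and $f$ satisfying the hypotheses of Theorem~\ref{thm:deficit} for which both sides of \eqref{eq:deficit} equal $w\rho\,c_N(k,\delta)+o(1)$.
\end{enumerate}
\end{theorem}

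\subsection{Hypergraphs}
Let $H$ be an $r$-uniform hypergraph on a finite set $J$, where $2\le r<|J|$, and let $(V_j)_{j\in J}$ be nonempty finite sets. Write $V_I=\prod_{j\in I}V_j$. As in \cite{CFZ}, a \emph{weighted hypergraph} $\nu$ is a family of functions $\nu_e\colon V_e\to\RR_{\ge0}$, $e\in H$. The blow-up $H[s]$ has edges $(e,\omega)$ with $e\in H$ and $\omega\in[s]^e$, and we identify $H[1]$ with $H$. For $A\subseteq H[s]$, put
\[
t_A(\nu)=\EE\Bigl[\prod_{(e,\omega)\in A}\nu_e(x_e^{(\omega)})\Bigr],\qquad x_e^{(\omega)}=(x_j^{(\omega_j)})_{j\in e}.
\]

The definitions above extend as follows. Small discrepancy means that $\cut{\nu_e-1}=o(1)$ for all $e$. The maximum in $C_s(\nu)$ is over all $A\subseteq H[s]$, and that in $C'_s(\nu)$ is over those $A$ which avoid all copies of some vertex of $J$. In the upper bound condition and in the definition of tameness, $s^{-k}$ is replaced by $s^{-r-1}$. In $\rho(\nu)$ we use $t_{H[s]}(\nu)^{1/s^{|J|}}$.

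\subsection{Counting lemmas}
We call $g$ a \emph{dense model} of a weighted hypergraph $f$ if $0\le g_e\le1$ and $\cut{f_e-g_e}=o(1)$ for all $e\in H$.

\begin{theorem}[One-sided counting lemma]\label{thm:onesided}
Suppose that $\nu$ is tame, has small discrepancy, and satisfies $\rho(\nu)\le\rho<\infty$. If $0\le f\le\nu$ and $g$ is a dense model of $f$, then
\begin{equation}\label{eq:upper}
t_H(f)\le\rho\,t_H(g)+o(1).
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
t_H(f)\ge\rho\,t_H(g)-\bigl(\rho-t_H(\nu)\bigr)-o(1).
\end{equation}
\end{theorem}

\begin{theorem}[Counting lemma]\label{thm:count}
Suppose that $\nu$ has small discrepancy, satisfies the upper bound condition, and has $t_A(\nu)\ge1-o(1)$ for all $A\subseteq H$. If $0\le f\le\nu$ and $g$ is a dense model of $f$, then $t_H(f)=t_H(g)+o(1)$.
\end{theorem}

\section{The relative Szemer\'edi theorem}\label{sec:sz}

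We use the dense model theorem in the following form, due to Zhao \cite{Zhao}; see also \cite[Thm.~5.1]{CFZexp}.

\begin{theorem}\label{thm:model}
If $\nu\colon\ZZ_N\to\RR_{\ge0}$ has small discrepancy and $0\le f\le\nu$, then there is $g\colon\ZZ_N\to[0,1]$ with $\cut{f-g}=o(1)$.
\end{theorem}

Take $J=[k]$, $r=k-1$, $H=\binom Jr$ and $V_j=\ZZ_N$. To $h\colon\ZZ_N\to\RR$ and $e=J\setminus\{j\}$ we associate the function $h_e(x_e)=h(\sum_{i\in e}(i-j)x_i)$. Then
\begin{equation}\label{eq:norms}
\cut h\le\cut{h_e}\le(k-1)!\,\cut h.
\end{equation}
For the first inequality, substitute $y_i=(i-j)x_i+z_i$ and fix the $z_i$. Their sum can be absorbed into a variable with coefficient $\pm1$. For the second, choose a section of the map $x_i\mapsto y_i=(i-j)x_i$ and fix the component of $x_i$ in its kernel. Each $y_i$ is then uniform on a subgroup of index at most $|i-j|$, whose indicator can be absorbed into a test function.

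Thus the arithmetic and hypergraph definitions agree. By \eqref{eq:norms} and \cite[Lemma~6.2]{CFZ}, the $k$-linear forms condition implies small discrepancy, and hence all the hypotheses of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:deficit}]
Take $g$ from Theorem~\ref{thm:model}. Since $\EE[g]\ge\delta-o(1)$, a change of $o(1)$ in $L^1$ raises its mean to at least $\delta$. Hence $\Lambda_k(g)\ge c_N(k,\delta)-o(1)$. By \eqref{eq:norms}, $(g_e)$ is a dense model of $(f_e)$. Now apply Theorem~\ref{thm:count} or \eqref{eq:lower}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} with $\nu=p^{-1}1_S$ and with $f$ the restriction of $\nu$ to the given subset. The trivial progressions contribute at most $p^{1-k}/N$, and we must check that this is $o(1)$.

Let $A\subseteq\cL_2$ be the system obtained from $\cL_1$ by doubling $x_1$ and $x_2$, and let $A'$ be obtained by doubling only $x_2$. By the Cauchy--Schwarz inequality, $t_{A'}(\nu)\ge\Lambda_k(\nu)^2\ge1-o(1)$. Exactly $2k-3$ forms of $A'$ involve $x_1$, so the terms with $x_1^{(1)}=x_1^{(2)}$ contribute $p^{3-2k}t_{A'}(\nu)/N$ to $t_A(\nu)$. Since $C_2(\nu)<\infty$, we get $p^{-1}=O(N^{1/(2k-3)})$, which suffices.
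\end{proof}

\section{From discrepancy to grid counts}\label{sec:grid}

In this section, $r\ge1$ and functions are defined on $V_1\times\dots\times V_r\times Z$. The last coordinate $z$ is a parameter: all $r$ test functions in the cut norm may depend on it. If $s$ is even or $G\ge0$, put
\[
\grid Gs=\EE\Bigl[\prod_{\omega\in[s]^r}G(x^{(\omega)},z)\Bigr]^{1/s^r}.
\]
For graphs, these norms were studied by Hatami \cite{Hat}, and they underlie the counting lemma of \cite{FHHK}, where $s$ grows with the sparsity. Here $s$ is always fixed before $N\to\infty$.

One application of H\"older's inequality for each coordinate gives
\begin{equation}\label{eq:holder}
\Bigl|\EE\Bigl[\prod_{\omega\in[s]^r}G_\omega(x^{(\omega)},z)\Bigr]\Bigr|\le\prod_{\omega\in[s]^r}\grid{G_\omega}s
\end{equation}
whenever $s$ is even or all the $G_\omega$ are nonnegative. It follows that, for $F\ge0$, the norm $\grid Fs$ is nondecreasing in $s$ and $\grid{1+F}s\le1+\grid Fs$. We call $F\ge0$ \emph{subexponential} if
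\[
\liminf_{s\to\infty}\ s^{-1}\log\limsup_{N\to\infty}\grid Fs\le0.
\]
In that case $\grid Fs=O(1)$ for each $s$.

\begin{lemma}\label{lem:delete}
Let $F$ be subexponential, $|G|\le1+F$ and $\grid G2=o(1)$. Let $\tau\in[s]^r$ and $A\subseteq[s]^r\setminus\{\tau\}$. For each $i\in[r]$, let $w_i$ be a function of $z$ and the $rs$ grid variables which is bounded by $O(1)$ and does not depend on $x_i^{(\tau_i)}$. Then
\[
\EE\Bigl[G(x^{(\tau)},z)\,w_1\cdots w_r\prod_{\omega\in A}F(x^{(\omega)},z)\Bigr]=o(1).
\]
\end{lemma}

\begin{proof}
We first show that $\grid Gm=o(1)$ for every even $m$. The expectation of the product of $G$ over a grid $[s_1]\times\dots\times[s_r]$ has the form $\EE[d^{s_i}]$, where $d$ is an average over $x_i$ that does not depend on $s_i$. All moments of $d$ are bounded, by \eqref{eq:holder}. So $\EE[d^2]=o(1)$ implies
\[
\EE[d^m]\le\EE[d^2]^{1/2}\,\EE[d^{2m-2}]^{1/2}=o(1).
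\]
In this way we raise the side lengths from $2$ to $m$ one at a time.

We may assume that $\tau=(s,\dots,s)$ and $|w_i|\le1$. For $i=1,\dots,r$ in turn, write the current expression as $\EE[WPY]$. Here $W$ is the product of the copies of $w_i$, $P$ is the product of the factors $F$ not involving $x_i^{(s)}$, and $Y$ is the average over $x_i^{(s)}$ of all other factors. Then
\[
\EE[WPY]^2\le\EE[P]\,\EE[PY^2],
\]
and $\EE[P]=O(1)$. Expanding $Y^2$ introduces a new variable $x_i^{(s+1)}$, and we continue with $\EE[PY^2]$. After $r$ steps, we have the product of $G$ over $\{s,s+1\}^r$ and of $F$ over some other distinct points of $[s+1]^r$. Its expectation is $o(1)$ by \eqref{eq:holder}, applied with an even side length $m>s$.
\end{proof}

The next result upgrades the cut norm to the box norm. Results of this kind are known for functions with a pseudorandom majorant \cite{DK}. We use positivity and subexponential growth instead.

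\begin{proposition}\label{prop:grid}
If $F$ is subexponential and $\cut{F-1}=o(1)$, then $\grid{F-1}2=o(1)$.
\end{proposition}

\begin{proof}
For $s\ge2$, define a function of $z$ and of $s$ copies of each of $x_1,\dots,x_{r-1}$ by
\[
d_s=\EE_{x_r}\prod_{\omega\in[s]^{r-1}}F(x^{(\omega)},x_r,z),
\qquad\text{so that}\qquad \EE[d_s^s]=\grid Fs^{s^r}.
\]
It suffices to prove that
\begin{equation}\label{eq:degree}
\EE|d_2-1|=o(1).
\end{equation}
Indeed, $\EE[d_2^3]=O(1)$, so \eqref{eq:degree} gives $\EE[d_2^2]=1+o(1)$, that is, $\grid F2=1+o(1)$. With $q=2^r$, expansion and \eqref{eq:holder} then give
\[
\grid{F+1}2^q+\grid{F-1}2^q\le2\sum_{\substack{A\subseteq[2]^r\\|A|\text{ even}}}\grid F2^{|A|}=2^q+o(1).
\]
As $\grid{F+1}2\ge\EE[F+1]=2+o(1)$, the proposition follows.

We prove \eqref{eq:degree} by induction on $r$. For $r=1$ it is immediate from the hypothesis on the cut norm. Let $r\ge2$.

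\medskip\noindent
\emph{Step 1: $d_2-1$ has no structure of low arity.} Let $v$ be any function of $(x_1,\dots,x_{r-1},z)$ with values in $[0,1]$. Regard $1+(F-1)v$ as a function of $r-1$ variables with parameter $(x_r,z)$. It lies between $0$ and $1+F$, so it is subexponential, because $\EE[d_s]\le\EE[d_s^s]^{1/s}$. Its cut distance from $1$ is at most $\cut{F-1}$. By induction, we may therefore apply Lemma~\ref{lem:delete} in dimension $r-1$ with $G=(F-1)v$.

The function $d_2$ depends on $z$ and on a tuple $y$ of $2r-2$ variables. Let $\cU$ be the family of products $\prod_Iu_I(y_I,z)$, where $I$ ranges over the sets of at most $r-1$ of these variables and $0\le u_I\le1$. For a given $\tau\in[2]^{r-1}$, only one factor $u_I$ can involve all of $x^{(\tau)}$. Taking this factor as $v$, we can delete $F(x^{(\tau)},x_r,z)$ from $\EE[d_2u]$ at a cost of $o(1)$. Doing this for each $\tau$ gives
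\begin{equation}\label{eq:lowarity}
\sup_{u\in\cU}|\EE[(d_2-1)u]|=o(1).
\end{equation}
The estimate is uniform because $u$ may depend arbitrarily on $N$.

Suppose that \eqref{eq:degree} fails. Since $\EE[d_2]=1+o(1)$, we may pass to a subsequence on which $h_0=1_{d_2>1}$ satisfies $\EE[h_0(d_2-1)]\ge c$ for a constant $c>0$. For each $\e>0$, the energy increment argument of Frieze and Kannan \cite{FK} gives a partition $\cP$ into $O_\e(1)$ sets with indicators in $\cU$, such that $h=h_0-\EE[h_0\mid\cP]$ satisfies $|\EE[hu]|\le\e$ for all $u\in\cU$. Let $\e$ tend to zero slowly enough in terms of \eqref{eq:lowarity}. Then
\begin{equation}\label{eq:h}
|h|\le1,\qquad\sup_{u\in\cU}|\EE[hu]|=o(1),\qquad\EE[hd_2]\ge c-o(1).
\end{equation}

\medskip\noindent
\emph{Step 2: a large deviation bound.} Take $s$ copies of each of $x_1,\dots,x_{r-1}$. A \emph{subgrid} is a choice of an ordered pair of distinct copies in each coordinate. Let $\bar h$ be the average of $h$ over all subgrids.

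Expand $\EE[\bar h^{2\ell}]$ as an average over $2\ell$ independent random subgrids, and call two of them adjacent if they share at least $r$ variables. A random subgrid is adjacent to a given one with probability at most $\binom{2r-2}r(2/s)^r\le(8/s)^r$. If some subgrid is isolated, then fixing the variables outside it shows, by \eqref{eq:h}, that the corresponding term is $o(1)$. If none is isolated, then there are $\ell$ of the subgrids such that each of the other $\ell$ is adjacent to one of them. Hence
\[
\EE[\bar h^{2\ell}]\le4^\ell\bigl(\ell(8/s)^r\bigr)^\ell+o(1).
\]
With $\ell=\lfloor c^2(s/8)^r/48\rfloor$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\PP(\bar h>c/2)\le e^{-\ell}+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: the rare event carries positive mass.} By Lemma~\ref{lem:delete} in dimension $r-1$ with $G=F-1$, we have $\EE[d_s]=1+o(1)$. The same lemma allows us to delete the factors outside any given subgrid, so
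\[
\EE[\bar hd_s]=\EE[hd_2]+o(1)\ge c-o(1).
\]
Since $d_s\ge0$ and $\bar h\le1$, H\"older's inequality and \eqref{eq:tail} yield
\[
c/2-o(1)\le\EE[1_{\bar h>c/2}\,d_s]\le\bigl(e^{-\ell/2}+o(1)\bigr)\grid Fs^{s^{r-1}}.
\]
As $\ell$ has order $s^r$, there is $c'>0$ such that $\limsup_N\grid Fs\ge e^{c's}$ for all large $s$. This contradicts the assumption that $F$ is subexponential.
\end{proof}

\section{The counting lemmas}\label{sec:count}

We prove Theorem~\ref{thm:onesided} first when all dense models are constant. We then reduce to this case by dividing each function by its structured part. The reduction creates weights on the subsets of edges, so we allow these from the start.

Until Section~\ref{sec:two}, let $\nu$ and $\rho$ be as in Theorem~\ref{thm:onesided}. A \emph{face} is a nonempty subset of an edge of $H$. Put $\nu_I=1$ for faces $I$ with $|I|<r$. A family of functions $f_I\colon V_I\to\RR_{\ge0}$, indexed by the faces, is \emph{admissible} if there is a constant $K\ge1$ with $f_I\le K\nu_I$ for all $I$.

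\subsection{Amplification}

\begin{lemma}\label{lem:amplify}
If $(f_I)$ is admissible and $\cut{f_I-1}=o(1)$ for every face $I$, then $\EE[\prod_If_I]\le\rho+o(1)$.
\end{lemma}

\begin{proof}
For $J'\subseteq J$ and positive integers $\mathbf s=(s_j)_{j\in J'}$, put
\[
R(J',\mathbf s)=\EE\Bigl[\prod_{I\subseteq J'}\ \prod_{\omega\in\prod_{j\in I}[s_j]}f_I(x_I^{(\omega)})\Bigr],
\]
where $I$ ranges over faces. We claim that
\begin{equation}\label{eq:proper}
R(J',\mathbf s)\le1+o(1)\qquad\text{for all }J'\subsetneq J\text{ and all }\mathbf s.
\end{equation}

Suppose first that $|J'|\le r$. If $J'$ is an edge $e$, then $f_e$ is subexponential, since $\nu$ is tame. By Proposition~\ref{prop:grid} and Lemma~\ref{lem:delete}, its factors can be deleted one by one at a cost of $o(1)$. The remaining factors are bounded, and we delete them in decreasing order of $|I|$. At each step, every other factor misses a variable of the one being deleted, so the cost is $O(\cut{f_I-1})$. This proves \eqref{eq:proper} for $|J'|\le r$.

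Now let $r<|J'|\le|J|$, and suppose that \eqref{eq:proper} holds for smaller sets. For $j\in J'$, write $R(J',\mathbf s)=\EE[PY]$, where $P$ is the product of the factors with $j\notin I$ and $Y$ is the average of the others over the copies of $x_j$. By H\"older's inequality, for each positive integer $m$,
\[
\EE[PY]^m\le\EE[P]^{m-1}\,\EE[PY^m].
\]
Here $\EE[P]\le1+o(1)$ by induction, and $\EE[PY^m]$ is $R(J',\mathbf s)$ with $s_j$ replaced by $ms_j$. Applying this for each $j\in J'$ in turn, we obtain
\begin{equation}\label{eq:chain}
R(J',\mathbf s)^{m^{|J'|}}\le(1+o(1))\,R(J',m\mathbf s).
\end{equation}
The product in $R(J',m\mathbf s)$ has only $O(m^r)$ factors.

If $J'\ne J$, the right-hand side of \eqref{eq:chain} is therefore at most $K^{O(m^r)}C'_{m\max s_j}(\nu)+o(1)$. Since $C'_s(\nu)$ is nondecreasing in $s$, tameness gives a sequence of values $m\to\infty$ along which $m^{-r-1}\log C'_{m\max s_j}(\nu)\to0$. Take $m^{|J'|}$th roots, let $N\to\infty$ and then let $m\to\infty$. This proves \eqref{eq:proper}.

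Finally, \eqref{eq:chain} with $J'=J$ and $\mathbf s=(1,\dots,1)$ gives
\[
\EE\Bigl[\prod_If_I\Bigr]^{m^{|J|}}\le(1+o(1))K^{O(m^r)}\,t_{H[m]}(\nu),
\]
and the lemma follows in the same way from the definition of $\rho(\nu)$.
\end{proof}

\subsection{Dividing by the structured part}
A partition of $V_I$ has \emph{complexity} at most $T$ if it is generated by at most $T$ sets, each of which does not depend on some coordinate. It has at most $2^T$ parts, and the indicator of each part is a product of indicators depending on proper subsets of $I$. A \emph{step function} is a function which is constant on the parts of a partition whose complexity is bounded independently of $N$.

\begin{lemma}\label{lem:factor}
Let $\kappa,K,\e>0$ be constants. Let $f,g\colon V_I\to\RR_{\ge0}$ satisfy $\kappa\le g\le K$ and $\cut{f-g}=o(1)$. After passing to a subsequence, there are a function $0\le F\le f/\kappa$ and a step function $0\le\tilde g\le K$ such that
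\[
\cut{F-1}=o(1),\qquad\EE|f-F\tilde g|\le\e+o(1),\qquad\cut{g-\tilde g}\le\e+o(1).
\]
\end{lemma}

\begin{proof}
Write $g_\cP=\EE[g\mid\cP]$, and let $E_N(T)$ be the maximum of $\EE[g_\cP^2]$ over partitions of complexity at most $T$. Pass to a subsequence on which $E_N(T)$ has a limit $E(T)$ for every $T$, and put $E=\sup_TE(T)$. Choose $T_0$ with $E(T_0)\ge E-\e^2$, let $\cP_0$ attain $E_N(T_0)$, and put $\tilde g=g_{\cP_0}$.

Let $T=T(N)$ tend to infinity so slowly that $E_N(T)$ and $E_N(T_0+T+|I|)$ both tend to $E$ and $2^T\cut{f-g}=o(1)$. Let $\cP$ be the common refinement of $\cP_0$ and a partition attaining $E_N(T)$. By Pythagoras' theorem, $\|g_\cP-\tilde g\|_{L^2}\le\e+o(1)$. Moreover, $\|g_{\cP'}-g_\cP\|_{L^2}=o(1)$ whenever $\cP'$ is obtained from $\cP$ by adding $|I|$ generators. It follows that, for every $\cP$-measurable $\phi$ bounded by a constant,
\[
\cut{(g-g_\cP)\phi}=o(1)\qquad\text{and}\qquad\cut{(f-g)\phi}=O(2^T\cut{f-g})=o(1).
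\]

Put $F=f/g_\cP$. The three assertions follow by taking $\phi=1/g_\cP$, $\phi=|g_\cP-\tilde g|/g_\cP$ and $\phi=1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
We prove the following by induction on $\ell=0,\dots,r$. Let $(f_I)$ be admissible, and let $0\le g_I\le O(1)$ satisfy $\cut{f_I-g_I}=o(1)$. Suppose that $g_I=1$ when $|I|>\ell$ and that $g_I=f_I$ when $|I|<\ell$. Then
\begin{equation}\label{eq:induct}
\EE\Bigl[\prod_If_I\Bigr]\le\rho\,\EE\Bigl[\prod_Ig_I\Bigr]+o(1).
\end{equation}
The case $\ell=0$ is Lemma~\ref{lem:amplify}, and the case $\ell=r$ contains \eqref{eq:upper}. The hypotheses are inherited by subsequences, so we may pass to subsequences freely.

Let $\ell\ge1$ and fix $0<\kappa,\e<1$. For $|I|=\ell$, replace $f_I$ by $f_I+\kappa\nu_I$ and $g_I$ by $g_I+\kappa$. This can only increase the left-hand side of \eqref{eq:induct}, and it changes the right-hand side by $O(\kappa)$. Apply Lemma~\ref{lem:factor} to obtain $F_I$ and $\tilde g_I$ for these faces.

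We now replace each such $f_I$ by $F_I\tilde g_I$. To bound the error, choose an edge $e\supseteq I$. Put $\Delta=|f_I-F_I\tilde g_I|$ if $I=e$, and $\Delta=|f_I-F_I\tilde g_I|\nu_e$ otherwise. Then $\Delta=O_\kappa(\nu_e)$ and $\EE[\Delta]\le\e+o(1)$, where in the second case we use that $\nu_e$ has small discrepancy. With $\nu'=\EE[\prod_{e'\ne e}\nu_{e'}\mid x_e]$, the error is at most
\[
O_\kappa(\EE[\Delta\nu'])\le O_\kappa\bigl(\EE[\Delta]^{1/2}\,\EE[\nu_e\nu'^2]^{1/2}\bigr)\le O_\kappa(\e^{1/2})+o(1),
\]
since $C_2(\nu)<\infty$. On the right-hand side of \eqref{eq:induct}, we replace each such $g_I$ by $\tilde g_I$. No other nonconstant factor depends on all of $x_I$, so the error is $O(\e)+o(1)$.

Expand $\prod_{|I|=\ell}\tilde g_I$ as a nonnegative combination of boundedly many products of indicators on smaller faces. In each term, absorb these indicators into the functions $f_I=g_I$ with $|I|<\ell$. As $\cut{F_I-1}=o(1)$, the induction hypothesis applies to each term. Summing, we obtain \eqref{eq:induct} with an additional error $O(\kappa)+O_\kappa(\e^{1/2})$. Letting $\e\to0$ and then $\kappa\to0$ completes the induction.

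For \eqref{eq:lower}, write $\nu_e=f_e+(\nu_e-f_e)$ and expand $t_H(\nu)$. Note that $1-g$ is a dense model of $\nu-f$. Applying \eqref{eq:upper} to every term except $t_H(f)$ gives
\[
t_H(\nu)\le t_H(f)+\rho\bigl(1-t_H(g)\bigr)+o(1).\qedhere
\]
\end{proof}

\subsection{The two-sided counting lemma}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The sequence $C_s(\nu)\ge1$ is nondecreasing. So either $\liminf_{s\to\infty}s^{-r-1}\log C_s(\nu)=0$, or $C_2(\nu)=1$. In the first case, $\nu$ is tame and $\rho(\nu)\le1$, and Theorem~\ref{thm:onesided} gives the result.

Suppose then that $C_2(\nu)=1$. We recover the two estimates needed for the densification argument of Conlon, Fox and Zhao \cite[\S6]{CFZ}. Fix $e_1\in H$, and for a weighted hypergraph $h$ write $h'=\EE[\prod_{e\ne e_1}h_e\mid x_{e_1}]$. Call $\bar h$ \emph{basic} if each $\bar h_e$ is $1$ or $\nu_e$. For basic $\bar h$ we have
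\begin{equation}\label{eq:var}
\EE[(\nu_{e_1}+1)(\bar h'-1)^2]=o(1).
\end{equation}
Indeed, on expanding, the counts with positive coefficients are at most $1+o(1)$, and those with negative coefficients are counts of subgraphs of $H$, which are at least $1-o(1)$.

Next let $0\le h_a\le\bar h_a$ for $a=1,2$, where the $\bar h_a$ are basic, and put $q=2^r$. For $G\colon V_{e_1}\to\RR$, define
\[
Q(G)=\EE\Bigl[\prod_{\omega\in[2]^{e_1}}G(x_{e_1}^{(\omega)})\ \prod_{a=1}^2\ \prod_{e\ne e_1}\ \prod_{\omega\in[2]^{e\cap e_1}}\bar h_{a,e}\bigl(x^{(a)}_{e\setminus e_1},x^{(\omega)}_{e\cap e_1}\bigr)\Bigr].
\]
Apply the Cauchy--Schwarz inequality to $\EE[Gh_1'h_2']$ once for each $j\in e_1$, as in \cite[Lemma~6.3]{CFZ}. At each step, the factors not involving $x_j$ are replaced by their majorants and the other factors are doubled. The product of these majorants has expectation at most $1+o(1)$, so
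\[
|\EE[Gh_1'h_2']|^q\le(1+o(1))\,Q(G).
\]
Taking $h_a=\bar h_a$ and using \eqref{eq:var}, we find $Q(\nu_{e_1}+1)\ge2^q-o(1)$. On the other hand, $Q(\nu_{e_1}+1)+Q(\nu_{e_1}-1)$ is twice a sum of $2^{q-1}$ counts of subgraphs of $H[2]$, so it is at most $2^q+o(1)$. Hence $Q(\nu_{e_1}-1)=o(1)$, and therefore
\begin{equation}\label{eq:slf}
\EE[(\nu_{e_1}-1)h_1'h_2']=o(1).
\end{equation}

We finish by induction on the number of edges with $\nu_e\ne1$. The assumptions of this case survive when some $\nu_e$ is replaced by $1$. If there are no such edges, we replace the $f_e$ by the $g_e$ one at a time. Otherwise, choose $e_1$ with $\nu_{e_1}\ne1$. Then
\[
t_H(f)-t_H(g)=\EE[f_{e_1}(f'-g')]+\EE[(f_{e_1}-g_{e_1})g'],
\]
and the last term is at most $\cut{f_{e_1}-g_{e_1}}$ in absolute value. By the Cauchy--Schwarz inequality and \eqref{eq:slf}, the square of the other term is at most $\EE[(f'-g')^2]+o(1)$.

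Put $f''=\min(f',1)$. Since $0\le f'-f''\le|\nu'-1|$, \eqref{eq:var} gives
\[
\EE[(f'-g')^2]=\EE[(f'-g')f'']-\EE[(f'-g')g']+o(1).
\]
For any $0\le u\le1$ on $V_{e_1}$, the induction hypothesis with $(\nu_{e_1},f_{e_1},g_{e_1})$ replaced by $(1,u,u)$ gives $\EE[(f'-g')u]=o(1)$. Taking $u=f''$ and $u=g'$ completes the proof.
\end{proof}

\section{Sharpness}\label{sec:examples}

Our examples are products of many small perturbations of $1$, in the spirit of the tensor powers in \cite{SSTZ}; see \cite{Shao} for uniform sets with few progressions. For even $k$ we break a symmetry of the polynomial phases with phases of lower degree, as Gowers \cite{Gow} did for $k=4$.

In this section $N$ is prime. For $A\subseteq\cL_s$, let $a(A)\le s^k$ be the number of \emph{progressions} in $A$, that is, the number of $\omega\in[s]^k$ for which all $k$ forms in the variables $x_i^{(\omega_i)}$ belong to $A$. We put $0^0=1$.

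\begin{lemma}\label{lem:riesz}
Let $w_1,w_2\ge0$ be constants and let $g\colon\ZZ_N\to[0,1]$. There are measures $\mu_1,\mu_2$ such that, for every $s$ and all $A_1,A_2,A_3\subseteq\cL_s$,
\begin{equation}\label{eq:riesz}
\EE\Bigl[\prod_{L\in A_1}\mu_1(L)\prod_{L\in A_2}\mu_2(L)\prod_{L\in A_3}g(L)\Bigr]=w_1^{a(A_1)}w_2^{a(A_2)}\,t_{A_3}(g)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $c_j=(-1)^j\binom{k-1}{j-1}$. We first determine the relations $\sum_{i=1}^m\lambda_iL_i^{k-2}=0$ over $\mathbb Q$ in which $1\le m\le k$, the $L_i\in\cL_s$ are distinct, and all $\lambda_i\ne0$.

The forms of $\cL_s$ are pairwise linearly independent. Suppose that $m<k$, or that the $L_i$ span a space of dimension at least three. Then $L_2,\dots,L_m$ can be split into at most $k-2$ groups, none of which has $L_1$ in its span. Differentiating once for each group, in a direction annihilated by that group but not by $L_1$, gives $\lambda_1=0$, a contradiction. So $m=k$ and the span has dimension two. If two of the forms used different copies of some $x_i$, a third form would use both copies, which is impossible. Thus the forms make up a progression $L_j=X+jD$, $j\in[k]$, with $X,D$ independent forms, and $(\lambda_j)$ is proportional to $(c_j)$.

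For $\alpha,\alpha'\in\ZZ_N$, define
\[
\phi(x)=\sum_{j=1}^k\cos\Bigl(\frac{2\pi}N\bigl(c_j\alpha x^{k-2}+b_j\alpha'x\bigr)+\beta\Bigr).
\]
Here $b_j=0$ if $k$ is odd. If $k$ is even, then $b_1=b_k=1-k/2$ and the other $b_j$ equal $1$. In both cases $\sum_jb_j=\sum_jjb_j=0$.

Expand $\prod_{L\in A}\phi(L)$ into multiples of exponentials $\exp(2\pi i(\alpha P+\alpha'P')/N)$, where $P$ and $P'$ are integer polynomials in the variables. Let $\gamma(A)$ be the sum of the coefficients of the terms with $P=P'=0$. By the previous discussion, $\gamma(A)=0$ for $1\le|A|\le k$, unless $A$ is a progression. In that case $\gamma(A)$ is a real number $\gamma$ depending only on $k$ and $\beta$.

We claim that $\beta$ can be chosen to give $\gamma$ either sign. For odd $k$, we have $\gamma>0$ when $\beta=0$, and $\beta=\pi$ reverses the sign. For even $k$, a term with $P=0$ must have $(\lambda_j)=\pm(c_j)$, and the two signs give conjugate contributions. If $\lambda_j=c_j$, then the factor $\phi(L_j)$ contributes either the positive exponential of its $j$th cosine or the negative exponential of its $(k+1-j)$th cosine. Let $B$ be the set of $j$ of the second kind. Then $P'=0$ if and only if
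\[
\sum_{j\in B}b_j=\sum_{j\in B}jb_j=0.
\]
If $B$ contains exactly one of $1$ and $k$, these equations would make that endpoint an average of interior indices. So $B$ contains both or neither, and the first equation forces $B=[k]$ or $B=\emptyset$. Therefore $\gamma=2^{2-k}\cos k\beta$, proving the claim.

Assume for now that $w_1,w_2>0$, and fix $0<\e\le1/k$. For $b=1,2$, choose $\beta$ so that $\gamma\log w_b\ge0$, and put
\[
\mu_b=\prod_{n=1}^{M_b}(1+\e\phi_{b,n})\ge0,\qquad M_b=\Bigl\lfloor\frac{\log w_b}{\gamma\e^k}\Bigr\rfloor,
\]
where the $\phi_{b,n}$ are copies of $\phi$ with independent uniformly random $\alpha,\alpha'$.

Expand the left-hand side of \eqref{eq:riesz}. Consider a term in which one of the polynomials $P,P'$ is nonzero, and hence nonconstant. Its mean square over the random choices is bounded by a constant times the probability that this polynomial takes the same value modulo $N$ at two independent points, which is $O(1/N)$. So, with probability $1-o(1)$, the left-hand side of \eqref{eq:riesz} equals
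\[
t_{A_3}(g)\prod_{b=1}^2\bigl(1+a(A_b)\gamma\e^k+O_s(\e^{k+1})\bigr)^{M_b}+o(1),
\]
with the appropriate $\gamma$ in each factor. As $\e\to0$, the product tends to $w_1^{a(A_1)}w_2^{a(A_2)}$. For each $s$ there are finitely many conditions, so a diagonal argument, with $\e\to0$ slowly, proves the lemma. If some $w_b=0$, we also let a positive $w_b$ tend to zero slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $w_1=0$ and $w_2=1+(\delta/(1-\delta))^k$, where $\delta>0$ is so small that $w_2^{s^k}\le K_s$ for all $s\ge2$. Put
\[
\nu=\delta\mu_1+(1-\delta)\mu_2,\qquad f=\delta\mu_1.
\]
By \eqref{eq:riesz}, $t_A(\nu)\le w_2^{a(A)}+o(1)$, so $C_s(\nu)\le K_s$. Also $t_A(\nu)=1+o(1)$ whenever $a(A)=0$. In particular, $\grid{\nu_e-1}2=o(1)$ for every $e$. The cut norm is at most this box norm, by the Cauchy--Schwarz inequality, so $\nu$ has small discrepancy. Finally,
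\[
\Lambda_k(\nu)=1-\delta^k+(1-\delta)^k(w_2-1)+o(1)=1+o(1),
\]
while $\EE[f]=\delta+o(1)$ and $\Lambda_k(f)=o(1)$.

(b) Let $g$ attain $c_N(k,\delta)$, take $w_1=w$ and $w_2=\rho$, and put
\[
\nu=(1-g+g\mu_1)\mu_2,\qquad f=g\mu_1\mu_2.
\]
By \eqref{eq:riesz},
\[
t_A(\nu)=\rho^{a(A)}\sum_{B\subseteq A}w^{a(B)}\,\EE\Bigl[\prod_{L\in B}g(L)\prod_{L\in A\setminus B}(1-g(L))\Bigr]+o(1).
\]
This is at most $\rho^{a(A)}+o(1)$, and it is $1+o(1)$ when $a(A)=0$. So $\nu$ is tame, has small discrepancy, and satisfies $\rho(\nu)\le\rho$. Moreover,
\[
\Lambda_k(\nu)=\rho-\rho(1-w)\Lambda_k(g)+o(1),\qquad\Lambda_k(f)=w\rho\,\Lambda_k(g)+o(1),
\]
and $\EE[f]=\EE[g]+o(1)$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent
\textbf{Finitely many systems.}Fix $k$, $\delta$, $\e>0$ and a sequence $K_s\ge1$ with $\log K_s=o(s^k)$. There are $s_0$ and $\eta>0$ with the following property. If $N\ge s_0$, $\cut{\nu-1}\le\eta$ and $t_A(\nu)\le K_s$ for all $A\subseteq\cL_s$ with $s\le s_0$, then every $0\le f\le\nu$ with $\EE[f]\ge\delta$ satisfies
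\[
\Lambda_k(f)\ge c_N(k,\delta)-\bigl(1-\Lambda_k(\nu)\bigr)-\e.
\]
Indeed, a sequence of counterexamples would contradict Theorem~\ref{thm:deficit}. Neither $s_0$ nor $\eta$ depends on the sparsity of $\nu$. We have not obtained explicit values for them.

\medskip\noindent
\textbf{The discrepancy hypothesis.}
This cannot be dropped from Theorem~\ref{thm:main}. Take $\mu_1$ from Lemma~\ref{lem:riesz} with $w_1=0$, let $K$ be a large constant, and put $\nu=(\mu_1+K1_{[1,N/K]})/2$. Then $t_A(\nu)\le K^{|A|}+o(1)$ for all $A$. For $A\subseteq\cL_1$, the count is $1+o(1)$ if $|A|\le2$, and the interval alone contributes $\Omega_k(K^{|A|-2})$ if $|A|\ge3$. However, $f=\mu_1/2$ has $\Lambda_k(f)=o(1)$.

\medskip\noindent
\textbf{Relative removal.}
The proof of the relative hypergraph removal lemma in \cite[\S4]{CFZ} uses the linear forms condition only to obtain upper regularity and a counting lemma. The first follows from small discrepancy, and the second is Theorem~\ref{thm:count}. The removal lemma, and the relative multidimensional Szemer\'edi theorem deduced from it, therefore hold under the hypotheses on $\nu$ in Theorem~\ref{thm:count}.

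\medskip\noindent
\textbf{Other systems of forms.}
Theorem~\ref{thm:sharp} concerns the number of progressions under upper bounds for the systems $\cL_s$. We do not know whether the exponent $k/(k-1)$ can be increased if upper bounds are assumed for every system of $m$ pairwise independent forms.

\begin{thebibliography}{99}

\bibitem{BR} B.~Bollob\'as and O.~Riordan, \emph{Metrics for sparse graphs}, Surveys in Combinatorics 2009, Cambridge Univ. Press, 2009, 211--287.

\bibitem{Con} D.~Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{CFZexp} D.~Conlon, J.~Fox and Y.~Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.

\bibitem{DK} P.~Dodos and V.~Kanellopoulos, \emph{Uniformity norms, their weaker versions, and applications}, Acta Arith. \textbf{203} (2022), 251--270.

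\bibitem{FHHK} Y.~Filmus, H.~Hatami, K.~Hosseini and E.~Kelman, \emph{Sparse graph counting and Kelley--Meka bounds for binary systems}, arXiv:2311.12248.

\bibitem{FK} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{Gow} W.~T.~Gowers, \emph{A uniform set with fewer than expected arithmetic progressions of length 4}, Acta Math. Hungar. \textbf{161} (2020), 756--767.

\bibitem{GT} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{HR} H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Hat} H.~Hatami, \emph{Graph norms and Sidorenko's conjecture}, Israel J. Math. \textbf{175} (2010), 125--150.

\bibitem{RW} L.~Rimani\'c and J.~Wolf, \emph{Szemer\'edi's theorem in the primes}, arXiv:1709.04719.

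\bibitem{SSTZ} A.~Sah, M.~Sawhney, J.~Tidor and Y.~Zhao, \emph{A counterexample to the Bollob\'as--Riordan conjectures on sparse graph limits}, arXiv:2003.05272.

\bibitem{Shao} X.~Shao, \emph{Gowers-uniform sets with few arithmetic progressions}, arXiv:2611.29676.

\bibitem{Sze} E.~Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. \textbf{27} (1975), 199--245.

\bibitem{TW} J.~Ter\"av\"ainen and M.~Wang, \emph{On the Green--Tao theorem for sparse sets}, arXiv:2603.09281.

\bibitem{Zhao} Y.~Zhao, \emph{An arithmetic transference proof of a relative Szemer\'edi theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 255--261.

\end{thebibliography}

\end{document}
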